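# Removing boundary effects from finite Rydberg atom arrays by flattening the excitation density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a Rydberg atom array can change its order. Lokare and Coley-O'Rourke showed numerically that a wide, linear detuning ramp reduces this effect. We choose the detunings by a different rule: every atom must have the same excitation probability. The rule has a unique solution, assumes no ordering pattern, and removes density pinning at every drive strength. With the full van der Waals interaction, we prove that it removes the boundary effect completely in the weak-drive limit. On every $L\times L$ array with $L\ge6$, even or odd, the quarter-filled ground state has perfect star order out to the corners. On every chain, the measurement statistics become those of the infinite chain, with a wavevector that varies continuously at all fillings. We give error bounds at nonzero drive and closed-form detuning profiles for both geometries.

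---

Rydberg atom arrays realize many density-wave phases with single-site resolution [1,2]. At present sizes, however, the observed phase often depends on the edges. In two dimensions (2D), the boundary favors square order where the bulk favors star order [3,4], and an even side length can force domain walls through the sample [5]. In one dimension (1D), pinned edge excitations quantize the wavevector of the floating phase [6,7].

The closest work to ours is that of Lokare and Coley-O'Rourke [8], who lower the detuning linearly toward the edge. Their simulations recover star order on a $13\times13$ array in which 25 atoms remain at the bulk detuning. On a 121-site chain they obtain a wavevector that is continuous only piecewise. Other remedies include removing selected edge atoms [4] and, in a recent experiment, using feedback to equalize the populations along the boundary [9]. We know of no proof that any of these schemes reproduces a bulk state.

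Here we equalize the populations of the whole array and prove what this achieves in both test cases of Ref. [8]. The constraint is borrowed from density functional theory, where it defines the uniform electron gas [10]. All results are analytic, and the proofs are in the Supplemental Material (SM).

The Hamiltonian is

$$
H=\frac{\Omega}{2}\sum_i\sigma_i^x-\sum_i\delta_in_i+U,\qquad U=\sum_{i<j}\frac{C\,n_in_j}{|\mathbf x_i-\mathbf x_j|^6},\tag{1}
$$

with unit lattice spacing and $C=\Omega R_b^6$. The interaction is never truncated. *Weak drive* means $\Omega\to0$ at fixed $C$. A *snapshot* is the outcome of measuring every $n_i$. A *bulk ground state at filling $\rho$* is a translation-invariant state of the infinite lattice that minimizes the energy per site among those with density $\rho$.

The protocol is to choose $\rho$ and adjust each detuning using the measured ground-state populations:

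$$
\frac{d\delta_i}{ds}=\rho-\langle n_i\rangle .\tag{2}
$$

**Theorem 1 (any drive).** *For every finite array, $\Omega>0$ and $0<\rho<1$, exactly one detuning profile has a ground state with $\langle n_i\rangle=\rho$ at all sites. This flat state depends analytically on $\rho$, and Eq. (2) converges to its profile from any starting point. On chains and squares of side $L$, every limit point as $L\to\infty$ of its spatially averaged local correlations is a bulk ground state at filling $\rho$.*

This theorem adapts standard density-functional arguments [10,11], and it holds in particular at the drive strengths of Ref. [8]. The flat state has no pinned excitations or Friedel oscillations, and its mean excitation spacing is not quantized. Its order appears in snapshots and correlations, as it does in a symmetric bulk state. Our main results identify that order at *finite* $L$.

We begin in 2D. A *star* is the restriction to the array of one of the eight translates and rotations of the lattice generated by $(0,2)$ and $(2,1)$. Let $n_P$ be the number of excitations on the four sites of a plaquette $P$, and define two defect counts:

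$$
D=\sum_P|n_P-1|,\qquad S=\#\{\text{excited pairs separated by }(2,\pm2)\}.
$$

A snapshot is a star exactly when $D=S=0$. Square order has $D=0$ and an extensive $S$.

We also give a fixed profile that needs no feedback. Let $\nu_a(x)\in\{0,1,2\}$ count the points $x\pm a$ that lie in $[1,L]$, and set

$$
\delta_{xy}=\frac{\delta-\varepsilon C}{4}\nu_1(x)\nu_1(y)+\frac C2\sum_a\frac{\nu_a(x)+\nu_a(y)}{a^6}+\frac C2\sum_{a,b}w(a,b)\,\nu_a(x)\nu_b(y).\tag{3}
$$

The sums run over positive even integers, and the weights $w$ are given in Eq. (S5). The constant $\varepsilon\approx0.0336$ makes $\delta_{xy}\to\delta$ far from the edges.

**Theorem 2 (star order).** *Let $L\ge6$. Consider either*

*(a) the flat state at $\rho=1/4$, and put $\Gamma=0.006$; or*

*(b) a ground state of profile (3) with $0.224\le\delta/C\le0.343$, and put $\Gamma=0.015-\frac14\left|\delta/C-\frac14-\varepsilon\right|>0$.*

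*Then, with $z=(L+\frac32)\Omega/C$,*

$$
\langle D\rangle\le\frac{z^2}{\Gamma^2},\qquad \langle S\rangle\le\frac{z^2}{0.0012\,\Gamma},\qquad \Pr(\text{not a star})\le\langle D\rangle+\frac{\langle S\rangle}{L-3}.\tag{4}
$$

*In case (a), each of the eight stars has probability $1/8$ in the weak-drive limit. In case (b), every ground-state configuration at $\Omega=0$ is a star.*

The defect densities are thus $O(\Omega^2/C^2)$ uniformly in $L$, with no additive surface term. The proof also shows that the stars are the bulk ground-state configurations at $\Omega=0$ and $\rho=1/4$. This was known numerically for the $1/r^6$ interaction [4], and rigorous results exist for other repulsive lattice gases [12]. The limit in case (a) is therefore exactly the symmetric bulk distribution.

On a $13\times13$ array, all 169 atoms carry the bulk order in this limit. The side length need not be commensurate with the pattern. A gradual ramp is also unnecessary. At $\delta/C=\frac14+\varepsilon$, moving inward from the middle of an edge, profile (3) takes about 53%, 97% and 99.9% of its bulk value.

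We next treat the chain. At $\Omega=0$ its bulk ground state at filling $\rho$ is the generalized Wigner lattice [13],

$$
n_j=\lfloor\rho j+\theta\rfloor-\lfloor\rho(j-1)+\theta\rfloor,\qquad \theta\text{ uniform in }[0,1).\tag{5}
$$

Its pair correlation is

$$
g_\rho(r)=\rho^2+2\sum_{m\ge1}\frac{\sin^2(\pi m\rho)}{\pi^2m^2}\cos(2\pi m\rho r),
$$

so its fundamental wavevector is $k=2\pi\rho$. Write $V(r)=C/r^6$ and $J_\ell=V(\ell-1)-2V(\ell)+V(\ell+1)>0$ for $\ell\ge2$.

**Theorem 3 (continuous wavevector).** *For every $L>r\ge1$, $0<\rho<1$ and $\Omega>0$, the flat state of the $L$-site chain obeys*

$$
\frac1L\sum_{i=1}^{L-r}\big|\langle n_in_{i+r}\rangle-g_\rho(r)\big|\le\frac{\Omega}{J_{r+1}}.\tag{6}
$$

*Every bulk ground state at the same $\rho$ and $\Omega$ also obeys Eq. (6). At fixed $L$, the snapshot distribution of the entire chain converges to (5) in the weak-drive limit, uniformly in $\rho$. If $\rho$ is not a fraction with denominator at most $L$, the detunings converge to*

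$$
\delta_i^0=\sum_{W\ni i}J_{|W|}\,\big\lfloor\rho\,|W\cap[1,L]|\big\rfloor ,\tag{7}
$$

*where $W$ runs over the intervals of $\mathbb Z$ with at least two sites.*

The right side of Eq. (6) does not depend on $L$. At weak drive, a chain of any fixed length therefore realizes every wavevector $2\pi\rho$, including the whole range between the $\mathbb Z_4$ and $\mathbb Z_3$ crystals, without plateaus or jumps. Profile (7) approaches a constant at least as fast as the inverse fifth power of the distance to the ends.

The classical minimization behind this limit has a known continuum counterpart in optimal transport [14]. Theorem 3 adds the size-independent bound for the driven lattice and the detunings that realize the state.

The results have three limitations. First, Theorems 2 and 3 are exact only at weak drive, and their constants are conservative. For $L=13$, the probability bound in Eq. (4) is informative for $\Omega/C$ up to a few times $10^{-4}$, whereas the 2D simulations of Ref. [8] have $\Omega/C\approx0.02$–$0.06$. There we prove Theorem 1, but not star order. Second, the feedback protocol addresses every atom and sets the filling rather than the bulk detuning. Third, we do not bound the preparation time or the number of measurements that the feedback needs.

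In summary, a single order-independent condition on the local populations removes boundary pinning. At weak drive it yields the exact bulk statistics on the whole array in both benchmark problems. Extending the finite-size guarantees to stronger drive remains open.

## References

1. S. Ebadi *et al.*, Nature **595**, 227 (2021).
2. R. Samajdar *et al.*, Phys. Rev. Lett. **124**, 103601 (2020).
3. M. Kalinowski *et al.*, arXiv:2112.10790.
4. M. J. O'Rourke and G. K.-L. Chan, arXiv:2201.03189.
5. M. Rigobello *et al.*, arXiv:2610.20723.
6. H. Weimer and H. P. Büchler, Phys. Rev. Lett. **105**, 230403 (2010); M. Rader and A. M. Läuchli, arXiv:1908.02068.
7. J. Zhang *et al.*, Nat. Commun. **16**, 712 (2025).
8. Y. M. Lokare and M. J. Coley-O'Rourke, arXiv:2604.18890.
9. A. A. Geim *et al.*, arXiv:2602.18555.
10. M. Lewin, E. H. Lieb and R. Seiringer, arXiv:1705.10676; arXiv:1905.09138.
11. P. Hohenberg and W. Kohn, Phys. Rev. **136**, B864 (1964); J. T. Chayes, L. Chayes and M. B. Ruskai, J. Stat. Phys. **38**, 497 (1985); C.-C. Wang, J. Liebert, M. Penz and C. Schilling, arXiv:2606.06676.
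12. T. Kennedy, Rev. Math. Phys. **6**, 901 (1994); G. I. Watson, Physica A **246**, 253 (1997).
13. J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).
14. M. Colombo, L. De Pascale and S. Di Marino, Canad. J. Math. **67**, 350 (2015); S. Di Marino, M. Lewin and L. Nenna, arXiv:2201.06859.

---

# Supplemental Material

## I. Construction of the flat state

This section proves Theorem 1.

Conjugation by $\prod_i\sigma_i^z$ makes the off-diagonal elements of $H$ nonpositive, and single flips connect all configurations. By the Perron–Frobenius theorem, the ground state $\psi$ is unique and has no vanishing amplitude. Its energy $E_0$ is analytic in the detunings, with $\partial E_0/\partial\delta_i=-\langle n_i\rangle$.

By second-order perturbation theory, the second derivative of $E_0$ along a direction $u$ is negative unless $\psi$ is an eigenvector of $\sum_iu_in_i$. Since no amplitude vanishes, that would require $u=0$. Hence $G=E_0+\rho\sum_i\delta_i$ has a negative-definite Hessian.

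The trial configuration that excites exactly the sites with $\delta_i>0$ gives

$$
G\le\|U\|-\min(\rho,1-\rho)\sum_i|\delta_i|.
$$

So $G$ has compact superlevel sets and exactly one critical point. Its gradient is $\rho-\langle n_i\rangle$, so this point is the flat profile, and the gradient flow (2) converges to it. Analyticity in $\rho$ follows from the implicit function theorem.

Put $H_0=\frac\Omega2\sum_i\sigma^x_i+U$. Any pure or mixed state $\omega$ with $\omega(n_i)=\rho$ at all sites has the same detuning energy as $\psi$. Therefore

$$
\langle H_0\rangle_\psi\le\omega(H_0).\tag{S1}
$$

Take $\omega$ to be the restriction of a bulk ground state in dimension $d$, whose $H_0$-energy per site is $e(\rho)$. The omitted interactions are positive, so $\langle H_0\rangle_\psi\le L^de(\rho)$.

Now tile the lattice with independent copies of $\psi$ and average over translations. Interactions between copies add $O(L^{d-1})$ per copy. The resulting state has density $\rho$ and energy per site at most $e(\rho)+O(1/L)$. Its local correlations differ from the spatial averages in $\psi$ by $O(1/L)$. The interaction is summable, so every limit point has energy $e(\rho)$. ∎

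## II. Incommensurate order on finite chains

This section proves Theorem 3, using a finite-chain version of the convexity argument of Ref. [13].

### A. Window decomposition

Summation by parts gives $V(r)=\sum_{\ell>r}(\ell-r)J_\ell$. Two sites at distance $r$ lie together in $\ell-r$ intervals of length $\ell>r$. Hence

$$
U=\sum_WJ_{|W|}\binom{N_I}{2},\qquad I=W\cap[1,L],\qquad N_I=\sum_{i\in I}n_i .
$$

Set $m_I=\lfloor\rho|I|\rfloor$ and $\phi_I=\frac12(N_I-m_I)(N_I-m_I-1)\ge0$. Then

$$
\binom{N_I}2=\phi_I+m_IN_I-\binom{m_I+1}2,
$$

and so

$$
U=\Phi+\sum_i\delta_i^0n_i+\text{const},\qquad\Phi=\sum_WJ_{|W|}\phi_I .\tag{S2}
$$

Let $\mu_\rho$ denote the distribution (5). It has density $\rho$, has $\phi_I=0$ on every interval, and has no Rabi energy. Using it in Eq. (S1) gives

$$
\langle\Phi\rangle\le\Omega L/2.\tag{S3}
$$

### B. Correlations and snapshots

The product $n_in_{i+r}$ is the signed sum of $\binom{N_I}2$ over the intervals

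$$
[i,i+r],\quad[i+1,i+r],\quad[i,i+r-1],\quad[i+1,i+r-1],
$$

with signs $+,-,-,+$. The affine parts have the same expectation in $\psi$ and $\mu_\rho$. Thus $\langle n_in_{i+r}\rangle-g_\rho(r)$ is the same signed sum of the $\langle\phi_I\rangle$.

On summing over $i$, each interval occurs at most twice. Also $J_\ell$ decreases, and $\phi_I=0$ for $|I|\le1$. The sum of absolute values is therefore at most $2\langle\Phi\rangle/J_{r+1}$, which proves Eq. (6). For a bulk ground state, comparison with $\mu_\rho$ bounds $\Phi$ per site by $\Omega/2$, and the same argument applies.

To prove uniform convergence, take any sequence of flat states with $\Omega\to0$. Pass to a subsequence on which the filling converges to some $\rho$, the integers $m_I$ are constant, and the snapshot distribution converges to some $p$. By Eq. (S3), $p$ is supported on configurations with $N_I\in\{m_I,m_I+1\}$. The mean of $N_I$ is $\rho|I|$, so $|N_I-\rho|I||<1$ on that support.

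The numbers $h_j=N_{[1,j]}-\rho j$, for $0\le j\le L$, therefore differ from each other by less than 1. With $\theta=\max_jh_j\in[0,1)$, we obtain $N_{[1,j]}=\lfloor\rho j+\theta\rfloor$. So $p$ is supported on the patterns (5).

As $\theta$ increases through $[0,1)$, each partial sum $N_{[1,j]}$ increases at most once. Successive differences of the vectors of partial sums thus have disjoint supports, and the distinct patterns are affinely independent. Their weights are then fixed by the mean density, so $p=\mu_\rho$. Since $\mu_\rho$ is continuous in $\rho\in[0,1]$, the convergence is uniform.

### C. Limiting detunings

Suppose $\rho\ell\notin\mathbb Z$ for $1\le\ell\le L$. The partial sums then jump at $L$ distinct values of $\theta$. This gives $L+1$ affinely independent patterns, each with positive weight.

Let $E(n)=U-\sum_i\delta_in_i$ for the flat profile. Since $E_0\le\min E$, we have $\langle E-\min E\rangle\le\Omega L/2$. All $L+1$ patterns therefore have the same $E$ up to $O(\Omega)$. On these patterns, Eq. (S2) gives $E=\text{const}-\sum_i(\delta_i-\delta_i^0)n_i$. Affine independence implies $\delta_i=\delta_i^0+O(\Omega)$.

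Finally, let $\delta_\infty=\sum_{\ell\ge2}\ell J_\ell\lfloor\rho\ell\rfloor$. Then

$$
0\le\delta_\infty-\delta_i^0\le\sum_{W\ni i}J_{|W|}\,|W\setminus[1,L]|=\sum_{j\notin[1,L]}V(|i-j|),
$$

which gives the stated decay. ∎

## III. Star order on finite square arrays

This section proves Theorem 2. We set $C=1$, $v(a,b)=(a^2+b^2)^{-3}$ and $d_P=n_P-1$. Two sites are *mismatched* if their occupations differ.

### A. Close-packed configurations

A *strip* is a row or column of plaquettes. A set of plaquettes is *clean* if $d_P=0$ throughout. For fixed $y$, put $\Delta_x=n(x,y+2)-n(x,y)$. The two plaquettes between these rows and between columns $x$ and $x+1$ satisfy

$$
\Delta_x+\Delta_{x+1}=d_{\rm upper}-d_{\rm lower}.\tag{S4}
$$

If both strips are clean, either rows $y$ and $y+2$ coincide or $\Delta_x$ alternates between $\pm1$. In the second case the two rows are complementary alternating patterns and row $y+1$ is empty. We call this a *horizontal shear*.

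A horizontal and a vertical shear cannot coexist, because a vertical shear requires a mismatch in every row, including the empty one. The problem is symmetric under transposition, so we may assume there is no horizontal shear.

A clean block without horizontal shear has period 2 in $y$. It is therefore a *column packing*: every second column is empty, and the others alternate. Two neighboring occupied columns that are in phase over $\ell$ rows contribute at least $2(\lfloor\ell/2\rfloor-1)$ to $S$. Two facts follow:

- A block of at least $4\times4$ sites with no defect of either kind coincides with a star.
- A configuration with $D=0$ that is not a star has $S\ge L-3$.

### B. Reduction of the interaction to rows and columns

For even $a\ge2$, Poisson summation gives

$$
K(a):=\sum_{b\in\mathbb Z}(-1)^bv(a,b)=2\sum_{m=1,3,\dots}\hat v_a(\pi m),\qquad
\hat v_a(k)=\frac{\pi(3+3ka+k^2a^2)}{8a^5}e^{-ka}.
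$$

Thus $K(a)>0$, with $K(2)\approx2.811\times10^{-3}$, $K(4)\approx5.31\times10^{-7}$ and $K(6)\approx2.7\times10^{-10}$. Define symmetric weights $w=v$, except that

$$
\begin{aligned}
w(a,a)&=v(a,a)-\tfrac12K(a)&&(a=2,6,10,\dots),\\
w(a,1)=w(1,a)&=v(a,1)+\tfrac12K(a)&&(a=4,8,12,\dots).
\end{aligned}\tag{S5}
$$

For every even $a\ge2$, we then have $\sum_{b\in\mathbb Z}(-1)^bw(a,|b|)=0$. Moreover, $w(a,b)$ is positive and decreasing in $b\ge1$. The only close case is $w(2,2)\approx5.48\times10^{-4}>w(2,3)\approx4.55\times10^{-4}$.

Put $k_y(a)=\sum_{b\ge y}(-1)^{b+1}w(a,b)$ for $y\ge1$, so that $k_1(2)=1/128$. Section IV establishes the following bounds, in which $a$ is even and primes omit the term $(y,a)=(1,2)$:

$$
\begin{gathered}
M=\sum_a\sum_{b\text{ odd}}ab\,w(a,b)<0.0229,\\
t=\sum\nolimits'|k_y(a)|<0.00104,\qquad t_1=\sum\nolimits'a|k_y(a)|<0.003.
\end{gathered}\tag{S6}
$$

We now bound $U$ from below, sorting pairs by their absolute displacement $(a,b)$. Every step is an equality on stars.

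**(i) Pairs within a plaquette.** A nearest-neighbor pair belongs to at most two plaquettes, and a diagonal pair to one. Together they contribute at least

$$
\tfrac18\sum_P\binom{n_P}2\ge\tfrac18\sum_P\max(d_P,0)=\tfrac1{16}\Big(D+\sum_Pd_P\Big).
$$

We discard all other pairs of type (odd, odd), (odd, 0) and (0, odd).

**(ii) Pairs at even distance along an axis.** We use $n_in_j=\frac12(n_i+n_j)-\frac12[n_i\ne n_j]$.

Every remaining pair is a diagonal of a unique rectangle in the array. Let $q$ count that rectangle's diagonals with both ends excited. We weight $q$ by $w$ and treat $v-w$ in step (v).

**(iii) Rectangles with one even and one odd side length.** Let $A$ and $A'$ be the numbers of excited endpoints of the two odd sides. Then $AA'$ equals $q$ plus the number of even sides with both ends excited. Also $A-A'$ is the checkerboard-signed sum of $d_P$ over the rectangle. From $AA'\ge\min(A,A')=\frac12(A+A'-|A-A'|)$ we get

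$$
q\ge\tfrac12\#\{\text{mismatched even sides}\}-\tfrac12\sum_{P\subset\text{rectangle}}|d_P|.
$$

A plaquette lies in at most $ab$ rectangles of each of the shapes $a\times b$ and $b\times a$. The last term therefore costs at most $MD$ in total.

**(iv) Rectangles with two even side lengths.** Here

$$
q\ge\tfrac12\#\{\text{excited corners}\}-\tfrac12\#\{\text{mismatched sides}\}.
$$

The difference between the two sides is half the square of the alternating sum of the corner occupations. That sum is again the checkerboard-signed sum of $d_P$, so it vanishes on stars.

**(v) The remainder $v-w$.** The displacement $(2,2)$ gives $K(2)S/2$. We discard the other positive terms, which vanish on stars.

The negative terms involve displacements $(a,1)$ and $(1,a)$ with $4\mid a$, which also do not occur in stars. An excited pair of the first type spans a block of $(a+1)\times4$ sites, and by Sec. III A that block contains a defect. Each defect lies in at most $3a$ such blocks, and each block contains at most six such pairs. Counting both orientations, there are at most $36a(D+S)$ pairs. Their total cost is at most

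$$
18\sum_{4|a}aK(a)\,(D+S)\le4\times10^{-5}(D+S).
$$

We now collect terms. A mismatch at even distance $a$ in row $y$ has coefficient

$$
-\tfrac12\sum_{y'=1}^L(-1)^{y-y'}w(a,|y-y'|)=-\tfrac12\big[k_y(a)+k_{L+1-y}(a)\big].
$$

The choice (S5) has cancelled the bulk value of this coefficient, so it decays away from the edges.

Let $r_y(a)$ and $c_y(a)$ count the mismatches at distance $a$ in row $y$ and column $y$. With sums over positive even $a$ and $b$, define

$$
\begin{aligned}
B&=-\tfrac12\sum_{a<L}\sum_{y=1}^L\big[k_y(a)+k_{L+1-y}(a)\big]\big[r_y(a)+c_y(a)\big],\\
\lambda_{xy}&=\tfrac1{16}\nu_1(x)\nu_1(y)+\tfrac12\sum_a\frac{\nu_a(x)+\nu_a(y)}{a^6}+\tfrac12\sum_{a,b}w(a,b)\nu_a(x)\nu_b(y),\\
R&=U-\sum_{x,y}\lambda_{xy}\,n(x,y)+\tfrac1{16}(L-1)^2 .
\end{aligned}
$$

Steps (i)–(v) prove that

$$
R\ge0.0395\,D+0.00136\,S+B,\qquad\text{with }R=B\text{ on stars}.\tag{S7}
$$

### C. Control of the boundary term

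Separate the contribution of $k_1(2)$ by writing

$$
B=-\frac{Z}{256}+B_r+B_c,\qquad Z=r_1(2)+r_L(2)+c_1(2)+c_L(2).
$$

Here $B_r$ and $B_c$ contain the remaining row and column terms. In each, the absolute coefficients sum to at most $t$, or to at most $t_1$ when weighted by $a$.

For a star made of columns, all $c_x(a)$ vanish, and $r_y(a)=0$ when $4\mid a$. For the other even $a$, $r_y(a)$ is the number of occupied columns among the first $L-a$. This equals $\lceil(L-a)/2\rceil$ if the occupied columns have odd index (an *odd star*), and $\lfloor(L-a)/2\rfloor$ otherwise (an *even star*).

Let $B_0$ and $B_0+\eta$ be the corresponding values of $B$. For even $L$, $\eta=0$. For odd $L$, $|\eta-1/128|\le t$. In both cases $0\le\eta<0.009$.

**Lemma.** *For $L\ge6$,*

$$
\begin{aligned}
R&\ge B_0+0.015\,D+0.0003\,S&&\text{if }D\ge1,\\
R&\ge B_0+\eta+0.0003\,S&&\text{if }D=0,\ S>0.
\end{aligned}\tag{S8}
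$$

*Proof.* Assume there is no horizontal shear, and first let $D\ge1$. We compare each part of $B$ with its value on an odd column star.

*Column terms.* Rows $y$ and $y+2$ coincide unless a strip between them is not clean, so $c_x(2)\le2D$. By the triangle inequality, $c_x(a)\le\frac a2c_x(2)\le aD$. Thus $B_c\ge-t_1D$.

*Left and right edges.* Let $D_y$ be the sum of $|d_P|$ between rows $y$ and $y+2$. We claim that at most $D_y$ of the two numbers $\Delta_1,\Delta_L$ are nonzero. This is clear for $D_y=0$ and for $D_y\ge2$. For $D_y=1$, summing Eq. (S4) over $x$ shows that $\Delta_1+\Delta_L$ is odd, so exactly one is nonzero. Summing over $y$ gives

$$
c_1(2)+c_L(2)\le2D-D_e,
$$

where $D_e$ is the part of $D$ in the top and bottom strips.

*Top and bottom edges.* Group the starting positions $1,\dots,L-2$ of the distance-2 pairs into $\lceil(L-2)/2\rceil$ consecutive groups of two, the last possibly a singleton. If both members $x,x+1$ of a group are mismatches, the edge row has excitations of both parities within $[x,x+3]$. The three adjacent plaquettes then cannot all be clean. Each plaquette is adjacent to at most two groups, so

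$$
r_1(2)+r_L(2)\le2\lceil(L-2)/2\rceil+2D_e .
$$

Thus $Z$ exceeds its odd-star value by at most $2D+D_e\le3D$.

*Row terms.* Consider the $L-3$ bands of four consecutive rows.

Suppose first that every band contains a defect. At most $3D$ bands are not clean. Every other band is a column packing with at least two pairs counted by $S$, and each such pair lies in at most two bands. Hence $L-3\le3D+S$. Each $r_y(a)$ then differs from its odd-star value by at most $L-2\le4D+S$.

Otherwise, some band coincides with a column star $\tau$. Cut the array along all occupied columns of $\tau$ except the first and last. The resulting slabs share no plaquettes, are three or four columns wide, and each contain two occupied columns of $\tau$. In a clean slab, the vertical version of Eq. (S4) extends the shear present in the band over the full height. A fourth column, if present, must be empty. The slab therefore agrees with $\tau$.

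At most $D$ slabs are not clean, so the configuration differs from $\tau$ in at most $4D$ columns. Each $r_y(a)$ is then within $8D$ of its value on $\tau$, and within $8D+1\le9D$ of its odd-star value.

In both cases, $B_r$ is below its odd-star value by at most $t(9D+S)$. Equation (S7) now gives

$$
R-B_0\ge\Big(0.0395-t_1-\frac3{256}-9t\Big)D+(0.00136-t)S.
$$

By Eq. (S6), the two coefficients exceed $0.015$ and $0.0003$.

Finally, let $D=0$ and $S>0$. The configuration is a column packing with at least one in-phase pair of neighboring occupied columns. Then $c_x(a)=0$ and $r_y(2)\le\lceil(L-2)/2\rceil-1$, so $Z$ is at most its even-star value. Each $r_y(a)$ differs from its even-star value by at most $(L-1)/2\le L-3\le S$. Hence $B\ge B_0+\eta-tS$, and Eq. (S7) gives the second line of Eq. (S8). ∎

### D. Quantum fluctuations

*Case (a).* The linear function $f=\frac12[n(1,1)+n(1,3)+n(3,1)+n(3,3)]$ is nonnegative. It equals 1 on odd stars and 0 on even stars, in either orientation. Since $\eta<0.009$, the Lemma gives

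$$
R+\eta f-B_0-\eta\ge0.006\,D+0.0003\,S\tag{S9}
$$

for every configuration, with equality on all eight stars. The left side is $U$ plus an affine function of the occupations. That function has the same expectation in every state with uniform density $1/4$, including the equal mixture of the eight stars. We use this mixture in Eq. (S1).

*Case (b).* Profile (3) is $\delta_{xy}=\lambda_{xy}+p\,\nu_1(x)\nu_1(y)$, with $p=\frac14(\delta-\varepsilon-\frac14)$. The diagonal part of $H$ is therefore $R-p\sum_Pd_P+\text{const}$. By the Lemma, it exceeds its odd-star value by at least $(0.015-|p|)D+0.0003\,S$. This proves the claim at $\Omega=0$. For $\Omega>0$, we use an odd star as the trial state.

In both cases,

$$
\Gamma\langle D\rangle+0.0003\langle S\rangle\le\frac\Omega2\Big|\sum_i\langle\sigma_i^x\rangle\Big|.\tag{S10}
$$

Write $\sum_i\sigma_i^x=\sum_PY_P$, sharing each $\sigma_i^x$ equally among the plaquettes that contain $i$. Then $\|Y_P\|$ is $1$, $3/2$ or $9/4$ for an interior, edge or corner plaquette, and $\sum_P\|Y_P\|^2=(L+\frac32)^2$.

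The operator $Y_P$ changes the parity of $n_P$, and even $n_P$ implies $|d_P|\ge1$. Hence $|\langle Y_P\rangle|\le2\|Y_P\|\langle|d_P|\rangle^{1/2}$. By the Cauchy–Schwarz inequality, the right side of Eq. (S10) is at most $z\langle D\rangle^{1/2}$. This gives

$$
\langle D\rangle\le\frac{z^2}{\Gamma^2},\qquad0.0003\langle S\rangle\le\max_{u\ge0}(zu-\Gamma u^2)=\frac{z^2}{4\Gamma}.
$$

A configuration that is not a star has $D\ge1$ or $S\ge L-3$. This completes Eq. (4).

In case (a), every weak-drive limit is a mixture of stars with constant density. The column stars contribute a density of period 2 in $y$, and the row stars one of period 2 in $x$. Their sum is constant, so each has period 2 in both directions. The column contribution then depends only on the parity of $x$, and the row contribution only on the parity of $y$. Both must be constant, so the four weights within each family are equal. The flat state is unique and hence invariant under transposition, so all eight weights are $1/8$. ∎

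Equation (S9) also applies to the restriction of any translation-invariant state of density $1/4$. Dividing by $L^2$ and letting $L\to\infty$ shows that the bulk ground states at $\Omega=0$ have no defects, as stated in the main text.

## IV. Evaluation of the lattice sums

Because $w(a,b)$ decreases in $b$, the $k_y(a)$ alternate in sign and satisfy $|k_y(a)|+|k_{y+1}(a)|=w(a,y)$. Thus $\sum_y|k_y(a)|=\sum_{b\text{ odd}}w(a,b)$, with $b>0$.

For $a=2$ and $4$, we add the terms with $b\le15$ and bound the rest by half the integral from 15. For $a\ge6$ we use

$$
\sum_{b\text{ odd}}v(a,b)=\frac14\sum_{m\in\mathbb Z}(-1)^m\hat v_a(\pi|m|)\le\frac{3\pi}{32a^5},\qquad
\sum_{b\text{ odd}}b\,v(a,b)\le\frac1{8a^4}+\frac{0.26}{a^5}.
$$

The first bound holds because $\hat v_a$ decreases. The second is half the integral of a unimodal function plus its maximum. For $a\ge6$, replacing $v$ by $w$ changes the totals below by less than $10^{-11}$. The resulting upper bounds are:

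| | $\sum_{b\text{ odd}}w$ | $\sum_{b\text{ odd}}a\,w$ | $\sum_{b\text{ odd}}ab\,w$ |
|---|---|---|---|
| $a=2$ | 0.008506 | 0.017012 | 0.01929 |
| $a=4$ | 0.000288 | 0.001152 | 0.00206 |
| all even $a\ge6$ | 0.000053 | 0.000370 | 0.00153 |

Summing each column, and subtracting $1/128$ from the first and $1/64$ from the second, gives the bounds on $t$, $t_1$ and $M$ in Eq. (S6).

The constant in Eq. (3) is the interaction energy per excitation of the infinite star. With sums over positive even $a$ and $b$,

$$
\varepsilon=2\sum_aa^{-6}+2\sum_{a,b}w(a,b)=\frac{\pi^3\zeta(3)}{1024}-\sum_{a=2,6,10,\dots}K(a)\approx0.03359 .
$$
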